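\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}%
{$\,\triangleleft$\par\medskip}

\newcommand{\Mset}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\spec}{\mathsf{Spec}}
\newcommand{\ea}{\mathsf{EA}}
\newcommand{\weak}{\mathsf{weak\mbox{-}FSI}}
\newcommand{\strong}{\mathsf{strong\mbox{-}FSI}}
\newcommand{\wl}[1]{\mathsf{WL}_{#1}}
\newcommand{\CR}[1]{\mathsf{CR}_{#1}}
\newcommand{\ww}[1]{w_*^{(#1)}}
\newcommand{\pp}[1]{P_*^{(#1)}}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
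\DeclareMathOperator{\tr}{tr}

\title{On Spectral Invariants and One-Vertex Extensions of Triangular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arvind, Fuhlbrück, Köbler, and Verbitsky characterized a hierarchy of spectral graph
invariants by walk counts and used this to settle Fürer's question on how his two
invariants compare with each other and with the 2-dimensional Weisfeiler-Leman algorithm.
We give a short, self-contained proof of both results. The characterization is read off
from the resolvent of the adjacency matrix. The harder separations are obtained by
adding a single vertex to the line graph of a complete graph. This one construction
shows that the hierarchy is strict, that none of its finite levels subsumes color
refinement, and that the whole hierarchy fails on two 16-vertex graphs which the
2-dimensional algorithm distinguishes. No computer search, pebble game, or homomorphism
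counting is needed.
\end{abstract}

\section{Introduction}\label{s:intro}

Non-isomorphic graphs can have the same eigenvalues, and one way to tell more graphs
apart is to look at the eigenspaces as well. A different way, with no linear algebra in
it, is the iterated refinement of colorings. Applied to vertices, it is known as color
refinement and gives a graph invariant $\wl1$. Applied to pairs of vertices, it is the
algorithm of Weisfeiler and Leman \cite{WL} and gives an invariant $\wl2$.
To compare such invariants, we write $\mathcal I'\preceq\mathcal I$ and say that
$\mathcal I$ \emph{determines} $\mathcal I'$ if $\mathcal I(G)=\mathcal I(H)$ always
implies $\mathcal I'(G)=\mathcal I'(H)$. We write $\equiv$ if the converse holds too
and $\prec$ if it does not.

Fürer \cite{Fuerer} built two invariants from the projections onto the eigenspaces,
proved that
\begin{equation}\label{eq:fuerer}
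\weak\preceq\strong\preceq\wl2,
\end{equation}
and asked whether these relations are strict. Rattan and Seppelt \cite{RS} separated
the two ends of the chain by placing between them the invariant $\wl{3/2}$, which is
color refinement after individualizing one vertex.

The question was answered in full by Arvind, Fuhlbrück, Köbler, and Verbitsky
\cite{AFKV}. Their main result has two parts. First, Fürer's invariants are the levels
$1/2$ and $1$ of a spectral hierarchy whose level $r$ is equivalent to an invariant
$\ww r$ defined by counting walks. Second, if $\ww\bullet$ denotes the limit of the
hierarchy, then
\begin{equation}\label{eq:seps}
\ww1\npreceq\wl{3/2},\qquad \wl{3/2}\npreceq\ww\bullet,\qquad
\wl1\npreceq\ww r,\qquad \ww{r+1}\npreceq\ww r,
\end{equation}
the last two separations being established for $r\le3$. It follows that both relations
in \eqref{eq:fuerer} are strict.

Most of the work in \cite{AFKV} goes into the last three separations. Two strongly
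regular graphs are linked through auxiliary vertices, and walks and refinement in the
resulting graph are followed by several inductions with case distinctions. The
construction is then applied to the Shrikhande and rook's graphs and to colored Paulus
graphs found by computer. Later, Zhang, Zhao, and Maron \cite{ZZM} compared spectral
refinement with Weisfeiler-Leman algorithms in the setting of graph neural networks.
Gai, Du, Zhang, Maron, and Wang \cite{Gai} showed that every additional round increases
its power. They derive this from a description of spectral refinement by homomorphism
counts, whose proof uses a pebble game on graphs of the Cai-Fürer-Immerman type.

We prove both parts of the result of \cite{AFKV} directly, with \eqref{eq:seps} for all
$r$. In Section~\ref{s:char} the characterization is deduced, for all levels at once,
from the two classical expansions of the resolvent (see \cite[Ch.~4]{Godsil}).
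The proof in \cite{AFKV} is elementary as well, and the larger saving comes in
Section~\ref{s:sep}. There we regard the edges of a graph $X$ as vertices of the
triangular graph $L(K_n)$ and join them to one new vertex. The new vertex changes the
resolvent by a matrix of rank one, which records only the edges and the degrees of $X$.
Consequently, the spectral hierarchy on the new graph reduces to ordinary color
refinement on $X$ (Lemma~\ref{lem:main}), and it suffices to take unions of paths and
cycles for~$X$.

What we contribute is this construction and its analysis. The idea of controlling walk
counts by strong regularity, and then bounding the levels of the hierarchy by rounds of
color refinement, comes from \cite{AFKV}. The effect of an added vertex on the spectrum
was described by Rowlinson \cite{Rowlinson}, and, as far as we recall, cospectral
one-vertex extensions of strongly regular graphs occur in work of Lepović.
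For the first separation in \eqref{eq:seps} we use a variant of the example from
\cite{RS}, which serves the same purpose in~\cite{AFKV}. We do not revisit the
applications in \cite{AFKV} to random graphs and to generalized and main spectra.

\section{Preliminaries}\label{s:prel}

\subsection{Invariants derived from a coloring of pairs}

Multisets are written as $\Mset{\ldots}$. Let $\chi$ be a coloring of ordered pairs of
vertices that is defined on every graph and preserved by isomorphisms. As in
\cite{AFKV}, put $\chi_0(x)=\chi(x,x)$ and, for integers $r\ge0$,
\[
\chi_{1/2}(x)=\bigl(\chi_0(x),\Mset{\chi(x,y)}_y\bigr),\qquad
\chi_{r+1}(x)=\bigl(\chi_r(x),\Mset{(\chi(x,y),\chi_r(y))}_y\bigr),
\]
where $y$ runs over all vertices. The invariants $\chi^{(r)}(G)=\Mset{\chi_r(x)}_x$ for
$r=0,1/2,1,2,\ldots$ form a chain under $\preceq$, and $\chi^{(\bullet)}$ denotes the
sequence of all of them.

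We will use the following \emph{renaming principle}. If $\chi'=f\circ\chi$ holds on both
$G$ and $H$ with the same function $f$, then $\chi^{(r)}(G)=\chi^{(r)}(H)$ implies
$\chi'^{(r)}(G)=\chi'^{(r)}(H)$. Indeed, $\chi'^{(r)}$ arises by applying $f$ to every
color in the nested expression~$\chi^{(r)}$.

Let $A$ be the adjacency matrix of $G$, let $\spec(G)$ be its spectrum, and let
$\mu_1<\dots<\mu_m$ be its distinct eigenvalues. Denote by $P_i$ the orthogonal projection
onto the eigenspace of $\mu_i$, and by $w_k(x,y)=A^k(x,y)$ the number of walks of length
$k$ from $x$ to $y$. The two colorings of interest are
\[
P_*(x,y)=\bigl(P_1(x,y),\ldots,P_m(x,y)\bigr)\quad\text{and}\quad
w_*(x,y)=\bigl(w_0(x,y),w_1(x,y),\ldots\bigr);
\]
see Remark~\ref{rem:cut} for the finite version of $w_*$. The vertex colorings $\chi_r$
obtained from $\chi=w_*$ are denoted by $\omega_r$. The invariant $\ea$ (eigenvalues and
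angles) and Fürer's invariants are
\[
\ea=(\spec,\pp0),\quad \weak=(\spec,\pp{1/2}),\quad \strong=(\spec,\pp1).
\]

\subsection{Weisfeiler-Leman refinement}

Color refinement starts from a vertex coloring $c_0$, constant if the graph is uncolored,
and computes $c_{k+1}(x)=(c_k(x),\Mset{c_k(y)}_{y\in N(x)})$, where $N(x)$ is the
neighborhood of $x$. In an uncolored graph, $c_1(x)$ amounts to the degree of $x$. Put
\begin{gather*}
\CR k(G)=\Mset{c_k(x)}_x,\qquad \wl1(G)=\Mset{(c_0(x),c_1(x),\ldots)}_x,\\
\wl{3/2}(G)=\Mset{\wl1(G_x)}_x,
\end{gather*}
where $G_x$ is $G$ with $x$ \emph{individualized}, that is, with $c_0(x)=1$ and $c_0=0$
elsewhere. In dimension two, $\psi_0(x,y)$ says whether $x$ and $y$ are equal, adjacent,
or neither, and
$\psi_{k+1}(x,y)=(\psi_k(x,y),\Mset{(\psi_k(x,v),\psi_k(v,y))}_v)$.
We put $\psi_*=(\psi_0,\psi_1,\ldots)$ and $\wl2(G)=\Mset{\psi_*(x,y)}_{x,y}$.
Since refinement stabilizes, recording all rounds is equivalent to the customary
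definitions that stop after sufficiently many.

The next relations are known \cite{Fuerer,RS,AFKV}; we include the short proof.

\begin{lemma}\label{lem:known}
$\ww{1/2}\preceq\wl{3/2}\preceq\wl2$ and $\ww\bullet\preceq\wl2$.
\end{lemma}

\begin{proof}
Since $w_{k+1}(x,y)=\sum_{v\in N(y)}w_k(x,v)$, induction shows that the color $c_k(y)$
in $G_x$ determines $w_k(x,y)$. This gives the first relation. The color $\psi_*(x,y)$
determines the multiset $\Mset{(\psi_*(x,v),\psi_*(v,y))}_v$ and hence, by induction,
each $c_k(y)$ in $G_x$. This gives the second. Finally, $\psi_*(x,y)$ determines both
$w_*(x,y)$ and $\psi_*(y,y)$, while $\psi_*(x,x)$ determines $\Mset{\psi_*(x,y)}_y$.
By induction on $r$, the color $\psi_*(x,x)$ determines~$\omega_r(x)$.
\end{proof}

\section{Projections and walk counts}\label{s:char}

\begin{theorem}\label{thm:char}
$(\spec,\pp r)\equiv\ww r$ for all $r\in\{0,1/2,1,2,\ldots\}$. In particular,
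$\ea\equiv\ww0$, $\weak\equiv\ww{1/2}$, and $\strong\equiv\ww1$.
\end{theorem}

\begin{proof}
Each entry of the resolvent $R=(tI-A)^{-1}$ is a rational function of $t$, and for
large $|t|$ we have
\begin{equation}\label{eq:res}
\sum_{k\ge0}\frac{w_k(x,y)}{t^{k+1}}=R(x,y)=\sum_{i=1}^m\frac{P_i(x,y)}{t-\mu_i}.
\end{equation}
Thus $\ww r$ determines the function $\sum_xR(x,x)=\sum_i\tr P_i/(t-\mu_i)$, whose poles
are the eigenvalues and whose residues are their multiplicities. As both invariants
determine the spectrum, we need only compare them on cospectral graphs. Once the
$\mu_i$ are fixed, \eqref{eq:res} makes each of $w_*(x,y)$ and $P_*(x,y)$ a function of
the other, and the renaming principle applies in both directions.
\end{proof}

\begin{remark}\label{rem:cut}
For an $n$-vertex graph, \cite{AFKV} cuts the sequence $w_*$ off after $w_{n-1}$.
If $r\ge1/2$, this gives an equivalent invariant. Indeed, for $n\ge2$ the shortened
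version yields $\tr A^k$ for $k<n$ and also $\tr A^n=\sum_{x,y}w_1(x,y)w_{n-1}(x,y)$.
Newton's identities then give the characteristic polynomial, the Cayley-Hamilton theorem
expresses $w_*(x,y)$ through its first $n$ terms, and the renaming principle applies.
If $r=0$, the same argument works provided that $w_n$ is retained. This proviso cannot
be dropped, since both graphs on two vertices have $(w_0(x,x),w_1(x,x))=(1,0)$ at every
vertex. It agrees with the intended meaning of level~$0$ in \cite{AFKV}, which is
described there by closed walks of all lengths.
\end{remark}

\section{Separations}\label{s:sep}

The separations \eqref{eq:seps} are Theorems \ref{thm:first}, \ref{thm:limit}, and
\ref{thm:levels} below. We first record their consequence, which contains the answer to
Fürer's question.

\begin{corollary}\label{cor:chain}
$\weak\prec\strong\prec\ww2\prec\ww3\prec\cdots\prec\ww\bullet\prec\wl2$.
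\end{corollary}

\begin{proof}
The chain holds with $\preceq$ by Theorem~\ref{thm:char} and Lemma~\ref{lem:known}.
The first step is strict because $\wl{3/2}$ determines $\weak$ but not $\strong$
(Theorem~\ref{thm:first}). The last is strict because $\wl{3/2}$ is determined by $\wl2$
but not by $\ww\bullet$ (Theorem~\ref{thm:limit}). The others are strict by
Theorem~\ref{thm:levels}.
\end{proof}

\subsection{$\wl{3/2}$ does not determine $\strong$}

\begin{theorem}\label{thm:first}
$\ww1\npreceq\wl{3/2}$.
\end{theorem}

\begin{proof}
Arrange four blocks of six vertices in a cycle and join consecutive blocks completely.
Each block induces a graph of one of two \emph{kinds}, $C_6$ or $2C_3$. In $G$ the kinds
are, in cyclic order, $C_6,C_6,2C_3,2C_3$. In $H$ they alternate.

Let $x\in V(G)$ and $x'\in V(H)$ lie in blocks of the same kind. Take a bijection
$V(G)\to V(H)$ that maps blocks to blocks in cyclic order, sends $x$ to $x'$, and is an
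isomorphism on the block of $x$. All blocks are 2-regular. By induction on $k$, therefore,
the colorings $c_k$ of $G_x$ and $H_{x'}$ are constant on each of the other three blocks
and correspond to each other under the bijection. Thus $\wl1(G_x)=\wl1(H_{x'})$. Both
graphs have twelve vertices of each kind, so $\wl{3/2}(G)=\wl{3/2}(H)$.

A vertex in a $C_6$-block lies in $6+6+2\cdot12=36$ triangles, and a vertex in a
$2C_3$-block lies in $37$. Hence $\omega_0(x)$, which includes $w_3(x,x)$, reveals the
kind of $x$, and $\omega_1(x)$ reveals how many neighbors of $x$ share its kind.
This number is $8$ in $G$ and $2$ in~$H$.
\end{proof}

\subsection{The hierarchy does not determine $\wl{3/2}$}

\begin{theorem}\label{thm:limit}
$\wl{3/2}\npreceq\ww\bullet$.
\end{theorem}

\paragraph{Construction.}
Let $X$ be a graph with $n\ge4$ vertices. The vertices of the \emph{triangular graph} $T$
are all 2-element subsets $uv$ of $V(X)$, two different subsets being adjacent if they
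intersect. The graph $\hX$ consists of $T$ and one more vertex $a$, the \emph{apex},
which is adjacent to $uv$ exactly when $uv$ is an edge of $X$. The neighbors of the apex
induce the line graph~$L(X)$.

\paragraph{Main lemma.}
The following properties of the construction are proved in Subsection~\ref{ss:proof}.

\begin{lemma}\label{lem:main}
Let $X$ and $Y$ each have $n\ge4$ vertices and at most $n$ edges, and let $r\ge0$ be an
integer.
\begin{enumerate}[\bf 1.]
\item
If $\CR{r+1}$ distinguishes $L(X)$ from $L(Y)$, then $\ww r(\hX)\ne\ww r(\hY)$.
If $\wl1$ or $\wl{3/2}$ distinguishes $L(X)$ from $L(Y)$, then the same invariant
distinguishes $\hX$ from~$\hY$.
\item
If $\CR{r+2}(X)=\CR{r+2}(Y)$, then $\ww r(\hX)=\ww r(\hY)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take $X=2C_3$ and $Y=C_6$, so that $\hX$ and $\hY$ have 16 vertices. As $X$ and $Y$ are
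2-regular, $\CR k(X)=\CR k(Y)$ for all $k$, and Part~2 gives
$\ww\bullet(\hX)=\ww\bullet(\hY)$. The line graphs are again $2C_3$ and $C_6$.
They are distinguished by $\wl{3/2}$, because two rounds of refinement show whether the
neighbors of the individualized vertex are adjacent. By Part~1,
$\wl{3/2}(\hX)\ne\wl{3/2}(\hY)$.
\end{proof}

\subsection{No level determines $\wl1$ or the next level}

\begin{theorem}\label{thm:levels}
$\wl1\npreceq\ww r$ and $\ww{r+1}\npreceq\ww r$ for every integer $r\ge0$.
\end{theorem}

\begin{proof}
Write $\Pi_\ell$ for the path on $\ell$ vertices and $+$ for disjoint union.
Put $k=r+2$ and take
\[
X=\Pi_{2k}+C_3\quad\text{and}\quad Y=\Pi_{2k+3}.
\]
Let $\delta(u)$ be the distance from a vertex $u$ to the nearest vertex of degree~1,
with $\delta=\infty$ on a cycle.

For $j\le k$, the color $c_j(u)$ in $X$ and $Y$ depends only on
$\delta_j(u)=\min(\delta(u),j)$. This follows by induction. Let $j<k$. A vertex with
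$\delta>j$ has two neighbors, both with $\delta_j=j$. Since both paths have at least $2k$
vertices, a vertex with $\delta=i\le j$ has one neighbor with $\delta_j=\min(i+1,j)$ and,
if $i>0$, another with $\delta_j=i-1$. So $\delta_{j+1}(u)$ determines $c_{j+1}(u)$.
Now, each of $X$ and $Y$ has two vertices with $\delta=i$ for every $i<k$ and three
vertices with $\delta\ge k$. Hence $\CR k(X)=\CR k(Y)$, and Part~2 of
Lemma~\ref{lem:main} gives $\ww r(\hX)=\ww r(\hY)$.

In any graph, $c_k(u)$ tells whether $\delta(u)<k$, since the first round finds the
vertices of degree~1 and each further round looks one step farther. There are three
vertices with $\delta\ge k$ in $L(X)=\Pi_{2k-1}+C_3$ but only two in $L(Y)=\Pi_{2k+2}$.
Thus $\CR{r+2}$, and with it $\wl1$, distinguishes the line graphs. By Part~1, both
$\ww{r+1}$ and $\wl1$ distinguish $\hX$ from~$\hY$.
\end{proof}

These examples have $\binom{2r+7}2+1$ vertices, whereas the method of \cite{Gai}
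separates consecutive rounds by graphs of size linear in~$r$.

\begin{remark}
The pair for $r=0$ also shows that $\ea\prec\weak$. Here $n=7$, and an edge $xy$ of
$\hX$ or $\hY$ has $w_2(x,y)=6$ exactly when it belongs to the line graph $L$. For such
an edge, $w_3(x,y)=b+\deg_Lx+\deg_Ly$, where the constant $b$ counts the walks inside
$T$. In $L(X)=\Pi_3+C_3$ two edges with degree sum $3$ meet at a vertex, and in
$L(Y)=\Pi_6$ this does not happen. Hence $\ww{1/2}(\hX)\ne\ww{1/2}(\hY)$.
\end{remark}

\subsection{Proof of Lemma \ref{lem:main}}\label{ss:proof}

1. The graph $T$ is regular of degree $2n-4$, and the apex has degree at most $n<2n-3$.
So the vertices of $L=L(X)$ can be recognized in $\hX$ as those of degree $2n-3$.
Such a vertex $x$ lies in $\deg_Lx$ triangles through the apex, and the number of its
other triangles depends only on $n$. Hence $\omega_0(x)$, which includes $w_2(x,x)$ and
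$w_3(x,x)$, tells whether $x$ is in $L$ and, if so, gives its color $c_1(x)$ in $L$.
The color $\omega_{j+1}(x)$ lists the $\omega_j$-colors of $x$ and of its neighbors.
Discarding the neighbors outside $L$, we see by induction that $\omega_r(x)$ determines
$c_{r+1}(x)$ in $L$. Thus $\ww r(\hX)$ determines~$\CR{r+1}(L)$.

In the same way, $c_{j+1}(x)$ in $\hX$ determines $c_j(x)$ in $L$, and this remains true
when one vertex of $L$ is individualized in both graphs. The assertion about $\wl1$
follows. So does the one about $\wl{3/2}$, because $\wl1(\hX_y)$ reveals the degree of
$y$ and hence whether $y$ is in~$L$.

\medskip

2. Fix the multiset $\CR{r+2}(X)$. This also fixes $n$, the degree sequence of $X$, and
$\CR k(X)$ for all $k\le r+2$. From now on, ``determined'' means determined by a rule that
depends on these data alone. We have to show that $\ww r(\hX)$ is determined.

Let $s\in\{0,1\}^{V(T)}$ be the characteristic vector of the edge set $E$ of $X$.
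Define the \emph{$k$-type} of a vertex of $T$ by
\[
\tau_k(uv)=\bigl(s(uv),\Mset{c_k(u),c_k(v)}\bigr),
\]
where the colors $c_k$ are computed in $X$, and give the apex a type $\tau_k(a)$ of its
own. Clearly, $\tau_{k+1}(x)$ determines~$\tau_k(x)$.

\begin{claim}\label{cl:walks}
In $\hX$, the sequence $w_*(x,y)$ is determined by $\tau_1(x)$, $\tau_1(y)$, and
whether $x$ and $y$ are equal, adjacent, or neither.
\end{claim}

\begin{subproof}
Let $B$ be the adjacency matrix of $T$ and $J$ the all-ones matrix. Two distinct vertices
of $T$ have $n-2$ common neighbors if they are adjacent and $4$ if they are not.
Therefore $B^2$, like $BJ=(2n-4)J$, lies in the span of $I$, $B$, and $J$. So does
every power of $B$, and hence
\[
Q:=(tI-B)^{-1}=\alpha I+\beta B+\gamma J
\]
with coefficients depending only on $n$ and $t$. The resolvent of $\hX$ is
\[
\begin{pmatrix}tI-B&-s\\-s^\top&t\end{pmatrix}^{-1}
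=\begin{pmatrix}Q&0\\0&0\end{pmatrix}
+\frac1{t-s^\top Qs}\begin{pmatrix}Qs\\1\end{pmatrix}
\begin{pmatrix}Qs\\1\end{pmatrix}^{\!\top},
\]
as one checks by multiplying out. With degrees taken in $X$, we have
\begin{align*}
(Qs)(uv)&=\alpha\,s(uv)+\beta\,\bigl(\deg u+\deg v-2s(uv)\bigr)+\gamma\,|E|,\\
s^\top Qs&=\alpha\,|E|+\beta\,\textstyle\sum_u\deg u\,(\deg u-1)+\gamma\,|E|^2.
\end{align*}
The first quantity is determined by $\tau_1(uv)$, and the second is fixed. Thus the data
in the claim determine the $(x,y)$-entry of the resolvent and, by \eqref{eq:res},
the sequence $w_*(x,y)$.
\end{subproof}

\begin{claim}\label{cl:types}
Let $k\le r+1$. The multiset of the $k$-types of all vertices of $\hX$ is determined,
and $\tau_{k+1}(x)$ determines the multiset of the $k$-types of the neighbors of~$x$.
\end{claim}

\begin{subproof}
For $u\in V(X)$, let $M(u)=\Mset{\tau_k(uv)}_{v\ne u}$. The color $c_{k+1}(u)$ lists the
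$c_k$-colors of $u$ and of its neighbors, and removing these from $\CR k(X)$ leaves the
colors of the other vertices. So $c_{k+1}(u)$ determines $M(u)$. The sum of all the
multisets $M(u)$ is then determined by $\CR{k+1}(X)$, and it lists the type of each vertex
of $T$ twice. This proves the first assertion. It also proves the second for $x=a$, whose
neighbors are the vertices with $s=1$. For $x=uv$, the required multiset is obtained from
the sum of $M(u)$ and $M(v)$ by deleting two copies of $\tau_k(uv)$ and, if $s(uv)=1$,
adding~$\tau_k(a)$.
\end{subproof}

We now show by induction that $\tau_{j+1}(x)$ determines $\omega_j(x)$ for
$j=0,\ldots,r$. For $j=0$ this is Claim~\ref{cl:walks}. Let $j\ge1$.
By Claim~\ref{cl:types}, $\tau_{j+1}(x)$ gives the $j$-types of $x$, of its neighbors, and,
by subtraction, of the remaining vertices, with multiplicities. Within each of these three
groups, $\tau_j(y)$ determines $w_*(x,y)$ by Claim~\ref{cl:walks} and $\omega_{j-1}(y)$ by
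the induction hypothesis. This is all that enters into~$\omega_j(x)$.

Finally, the multiset of all $(r+1)$-types is determined by Claim~\ref{cl:types}, and
hence so is $\ww r(\hX)=\Mset{\omega_r(x)}_x$.\qed

\end{document}
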